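\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\operatorname{E}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\rx}{\mathsf x}
\newcommand{\ry}{\mathsf y}
\newcommand{\ru}{\mathsf u}
\newcommand{\rS}{\mathsf S}
\newcommand{\rZ}{\mathsf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A Sampling Theorem for Arbitrary Stationary Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
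We show that a stationary random signal can be reconstructed exactly from samples taken at any rate above its information dimension per unit time. Specifically, let $d(\rx)$ be the lower rate-distortion dimension of a stationary ergodic signal $\rx$ with real analytic paths, for example a band-limited signal. The values of $\rx$ on a Poisson set of rate $R>d(\rx)$ determine the entire path with probability one. One decoder does this for all distributions and all rates. A fixed Gaussian prefilter removes the analyticity assumption. This gives universal zero-error linear compression of all stationary ergodic sequences and processes of finite variance, and recovery of infinite spike trains at any rate above their average rate of innovation. The rates obtained can be far below those at which block encoders permit exact recovery. We then prove a matching strong converse for infinite Gaussian measurement matrices. For every stationary ergodic sequence of finite variance, matrices with sufficiently long memory give error probability zero when $R>d(\rx)$ and error probability one when $R<d(\rx)$. For memoryless sources, a single matrix ensemble has the lower R\'enyi information dimension as its exact threshold for every distribution of finite variance, singular distributions included.
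\end{abstract}

\section{Introduction}

Sampling theory and analog compression ask how many linear measurements per unit time determine a signal. The known answers come from sampling theorems for particular signal classes, from asymptotic coding theorems for blocks, and from zero-error theorems in fixed dimension.

Sampling theorems give exact recovery on the whole time axis. For multiband signals, stable sampling requires a density at least equal to the measure of the spectrum \cite{landau}, and there are sampling sets that approach this density for all compact spectra at once \cite{ou,mm}. Unknown spectra are treated in \cite{fb,me}, and random and irregular sampling times in \cite{ss,beutler}. Spike trains can be sampled near their rate of innovation if they are periodic or finite, and at a rate set by their local density if that density is bounded \cite{vmb,dvb}. Each of these results uses a linear or parametric description of the signal class.

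Wu and Verd\'u \cite{wv} proposed a theory based only on the statistics of the source. They compress blocks of $m$ symbols linearly and require small error probability as $m\to\infty$. For independent and identically distributed (i.i.d.) discrete-continuous mixtures, the optimal rate is the R\'enyi information dimension. For sources with memory, recovery with vanishing distortion is possible above the upper rate-distortion dimension \cite{rjep}, and universal decoders with vanishing distortion exist for $\psi^*$-mixing sources \cite{jp}. A converse for $\psi^*$-mixing sources with regular marginals was proved in \cite{gs}. The rate-distortion dimension equals the information dimension rate, and for Gaussian sequences it is the measure of the support of the spectral density \cite{gk}.

Alberti, B\"olcskei, De~Lellis, Koliander, and Riegler \cite{abdkr} obtained zero error probability for arbitrary random vectors in $\R^m$. Almost every matrix works if its number of rows exceeds the lower modified Minkowski dimension of a support set. This was improved to Hausdorff dimension in \cite{bgs}, and the border case was analyzed in \cite{tasso}. Finite-dimensional sets of analytic functions are determined by generic point values, whose number is a constant multiple of the dimension \cite{fr}.

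These results do not give exact recovery at the information dimension, and block encoders cannot give it. Consider an i.i.d.\ sequence whose entries are Gaussian with probability $p>0$ and zero otherwise. Its dimension is $p$, but a block has no zero entries with positive probability. Zero-error recovery of $m$ symbols therefore needs $m$ measurements. For a Gaussian sequence occupying a band of measure $p$, the dimension is again $p$, but every block has a density. With fewer than $m$ measurements, exact recovery then has probability zero \cite[Section IV]{abdkr}.

\emph{Contributions.} We show that these obstructions disappear when the signal is measured on the whole time axis. Every stationary ergodic signal with real analytic paths is determined, with probability one, by Poisson samples at any rate above its lower rate-distortion dimension (Theorem~\ref{thm:ach}). No mixing condition is needed, and the dimension need not exist as a limit. Neither the encoder nor the decoder depends on the distribution. With a fixed Gaussian prefilter, the same holds for arbitrary stationary ergodic sequences and processes of finite variance (Corollary~\ref{cor:filter}). Multiband signals, sparse sequences, spike trains, and sources with singular distributions are thus covered by one theorem. It plays the role for linear analog encoders that Krieger's generator theorem \cite{krieger} plays for discrete stationary codes.

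We also prove a strong converse for every stationary ergodic sequence of finite variance (Theorem~\ref{thm:conv}). It concerns infinite Gaussian matrices, which are the counterpart of the generic matrices in \cite{wv,abdkr}. When their memory is long enough, their threshold is exactly the lower rate-distortion dimension. This converse is not asserted for all linear encoders; even in fixed dimension, special matrices can beat the dimension \cite[Section III]{abdkr}. For the Gaussian prefilter, we prove optimality among all stationary linear encoders for Gaussian and sparse Gaussian sources only. We do not treat the border rate, computational complexity, or quantitative noise sensitivity.

The achievability proof rests on a stationary version of the probabilistic null-space property of \cite{srab,abdkr}. If a second signal agrees with the true one at all sampling times, then an accurate description of it reveals where these times lie. It must therefore carry at least as much information as they do. As in \cite{fr}, analyticity enters through the finite order of zeros. The converse uses the energy method of projection theory \cite{kaufman}, which was applied to block compression of processes in \cite{gs}. Here it must be combined with a coding argument for resolutions that vary in time.

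\emph{Organization of the paper.} Section~\ref{sec:ach} states the sampling theorem. Section~\ref{sec:filter} applies it to sources that are not analytic. Section~\ref{sec:conv} introduces the Gaussian encoders and states the strong converse. Sections~\ref{sec:pfach} and~\ref{sec:pfconv} contain the main proofs. The appendices construct the universal decoder, prove a dimension count, and list the standard results we use.

\emph{Notation.} Random quantities are set in sans-serif font, and logarithms are natural. We write $|Z|$ for the Lebesgue measure of $Z\subseteq\R$, $\#Z$ for cardinality, $a_+=\max\{a,0\}$, and $I_n=[n,n+1)$. The norm $\|f\|_{C^k(I)}$ is the largest supremum over $I$ of $|f^{(i)}|$, $0\le i\le k$. Mutual information and differential entropy are denoted by $I(\cdot\,;\cdot)$ and $h(\cdot)$. The real analytic functions on $\R$ form a Borel subset $\cA$ of $C^\infty(\R)$. We fix $\G\in\{\R,\Z\}$. Stationarity and ergodicity refer to translations by $\G$, and $\G=\Z$ for sequences. Throughout, $\rS\subset\R$ is a Poisson point process of rate $R>0$, independent of the source. The samples of a function $f$ are
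\[
f|_\rS=\{(t,f(t)):t\in\rS\}.
\]
A decoder is a Borel mapping defined on such configurations.

\section{Achievability}\label{sec:ach}

A \emph{signal} is a stationary, jointly measurable random function $\rx\colon\R\to\R$ with $\E\int_0^1\rx(t)^2\,dt<\infty$. It is \emph{analytic} if its paths lie in $\cA$. Stationary processes with bounded spectrum have analytic versions \cite{belyaev}.

\begin{dfn}[Rate-distortion dimension \cite{kd,rjep}]\label{dfn:d}
For a signal $\rx$ and $D>0$, let
\[
r_\rx(D)=\liminf_{T\to\infty}\frac1T\inf\Big\{I(\rx;\hat\rx):\E\|\rx-\hat\rx\|^2_{L^2[0,T]}\le TD\Big\},
\]
where $T$ runs through the integers and $\hat\rx$ is a random element of $L^2[0,T]$. The lower rate-distortion dimension is
\[
d(\rx)=\liminf_{D\to0}\frac{2r_\rx(D)}{\log(1/D)}.
\]
For sequences, the squared norm is the sum over $0,\dots,T-1$. The description complexity $K(\rx)$ is the infimum of all $s$ such that almost every ergodic component of $\rx$ has lower rate-distortion dimension at most $s$.
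\end{dfn}

For ergodic sources, $K(\rx)=d(\rx)$. For i.i.d.\ sequences of finite variance, $d(\rx)$ is the lower R\'enyi information dimension of $\rx_0$ \cite{kd}.

\begin{thm}[Achievability]\label{thm:ach}
There exists a decoder $g$ such that, for every analytic signal $\rx$ and every $R>K(\rx)$,
\[
\PP\big[g(\rx|_\rS)\neq\rx\big]=0 .
\]
\end{thm}
\begin{proof}See Section~\ref{sec:pfach}.\end{proof}

The main ingredient is the following null-space property.

\begin{prp}\label{prp:ns}
Let $\rx$ and $\rx'$ be analytic signals such that $(\rx,\rx',\rS)$ is jointly stationary and $\rx$ is independent of $\rS$. Suppose that, almost surely, $\rx\ne\rx'$ and $\rx(t)=\rx'(t)$ for all $t\in\rS$. Then $d(\rx')\ge R$.
\end{prp}
\begin{proof}See Section~\ref{sec:pfns}.\end{proof}

The next two examples show that neither analyticity nor randomness of the sampling times can be dropped. Both use $\G=\Z$ and
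\begin{equation}\label{eq:pam}
\rx(t)=\sum_{n\in\Z}\mathsf b_n\,u(t-n),
\end{equation}
where the $\mathsf b_n$ are independent fair bits and $|u(t)|\le Ce^{-|t|}$. The bits $\mathsf b_0,\dots,\mathsf b_{T-1}$ describe $\rx$ on $[0,T]$ with total squared error bounded in $T$. Hence $d(\rx)=0$.

\begin{exa}
Let $u\neq0$ be $C^\infty$ and supported in $(0,1)$. Infinitely many intervals $I_n$ contain no sampling time, and the corresponding bits do not affect the samples. Every decoder fails with probability one, at every rate.
\end{exa}

\begin{exa}
Let $S_0\subset\R$ be a fixed set with $\#(S_0\cap[-r,r])=O(r)$ as $r\to\infty$. Its canonical product $P$ is a nonzero entire function of order at most one, real on $\R$ and vanishing on $S_0$. With $u(t)=P(t)e^{-t^2}$, the series \eqref{eq:pam} is entire. Flipping $\mathsf b_0$ changes $\rx$ but not its values on $S_0$. Every decoder for $S_0$ thus fails with probability at least $1/2$. In particular, the exceptional null set of sampling times in Theorem~\ref{thm:ach} must depend on the source.
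\end{exa}

\section{Sequences, General Signals, and Spike Trains}\label{sec:filter}

Let $\phi(t)=e^{-\pi t^2}$. We identify a function $x$ with the measure $x(t)\,dt$, and a sequence with $\sum_nx_n\delta_n$. If $x$ is a signed Radon measure with $\int(1+t^2)^{-1}d|x|(t)<\infty$, then $\phi*x$ is entire. The mapping $x\mapsto\phi*x$ is injective because the Fourier transform of $\phi$ has no zeros. It therefore has a Borel inverse on its image, by Appendix~\ref{app:tools}, Item~\ref{t:ls}.

\begin{cor}\label{cor:filter}
There exists a decoder that recovers a stationary ergodic source $\rx$ from $(\phi*\rx)|_\rS$ with zero error probability in each of the following cases.
\begin{enumerate}[label=\roman*)]
\item The source is a signal, not necessarily analytic, and $R>d(\rx)$.
\item The source is a sequence of finite variance, and $R>d(\rx)$.
\item The source is a spike train $\rx=\sum_j\mathsf a_j\delta_{\tau_j}$ with an average of $\lambda$ spikes per unit time, $\E\big(\sum_{\tau_j\in I_0}(1+|\mathsf a_j|)\big)^2<\infty$, and $R>2\lambda$.
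\end{enumerate}
\end{cor}
\begin{proof}
In each case $\phi*\rx$ is an ergodic analytic signal. By Theorem~\ref{thm:ach}, it suffices to show that $d(\phi*\rx)<R$.

In the first two cases, take $\hat\rx$ as in Definition~\ref{dfn:d} and extend it by zero. The Cauchy--Schwarz inequality gives $|\phi*e|^2\le C\,\phi*(e^2)$ for functions and for sequences $e$. Consequently,
\[
\E\|\phi*\rx-\phi*\hat\rx\|^2_{L^2[0,T]}\le CTD+O(1)\qquad(T\to\infty),
\]
and $d(\phi*\rx)\le d(\rx)$.

In the third case, round the positions and amplitudes of the spikes in $[0,T)$ to multiples of $\delta\in(0,1)$. By the moment assumption, the result has entropy at most $T(2\lambda\log(1/\delta)+C)$. Rounding one spike changes the filtered signal at $t$ by at most $C\delta(1+|\mathsf a_j|)e^{-|t-\tau_j|}$. The expected squared error on $[0,T]$ is therefore at most $CT\delta^2+O(1)$, so $d(\phi*\rx)\le2\lambda$.
\end{proof}

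The third case needs no separation between spikes and no upper bound on their local density. The second case includes both examples from the introduction, and for these the rate cannot be improved.

To state this, call a linear encoder \emph{stationary of rate $R$} if its measurements are $\sum_n\mathsf a_{t,n}\rx_n$, with the following conventions. The index $t$ runs through a point process with an average of $R$ points per unit time. The rows $\mathsf a_t\in\ell^1(\Z)$ and their indices are independent of the source and known to the decoder. Their joint distribution is invariant under simultaneous integer translation of $t$ and $n$. Corollary~\ref{cor:filter} uses $\mathsf a_{t,n}=\phi(t-n)$.

\begin{prp}\label{prp:count}
Let $(\mathsf z_n)$ be i.i.d.\ standard Gaussian. Suppose that either $\rx=f*\mathsf z$ with $f\in\ell^2(\Z)$, or $\rx_n=\mathsf b_n\mathsf z_n$ with $(\mathsf b_n)$ a stationary ergodic $\{0,1\}$-valued sequence independent of $\mathsf z$. If a stationary linear encoder of rate $R$ permits zero-error recovery of $\rx$, then $R\ge d(\rx)$.
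\end{prp}
\begin{proof}See Appendix~\ref{app:count}.\end{proof}

\section{Strong Converse}\label{sec:conv}

Proposition~\ref{prp:count} relies on the linear structure of the source. We now describe encoders for which a converse holds for arbitrary sources.

\begin{dfn}[Gaussian encoder]
A \emph{window} is a sequence $w=(w_j)_{j\in\Z}$ of positive numbers with $\sum_jw_j^2=1$. The Gaussian encoder with window $w$ and rate $R$ produces
\begin{equation}\label{eq:genc}
\ry_t=\sum_{j\in\Z}w_j\,\mathsf g_{t,j}\,\rx_{\lfloor t\rfloor-j},\qquad t\in\rS,
\end{equation}
where the coefficients $\mathsf g_{t,j}$ are i.i.d.\ standard Gaussian and known to the decoder.
\end{dfn}

Only the integer parts of the sampling times matter in \eqref{eq:genc}. We may therefore generate the coefficients from the fractional parts. Fix Borel functions $\gamma_j$, $j\in\Z$, on $[0,1)$ that are i.i.d.\ standard Gaussian under Lebesgue measure. Set $\varphi_w(j+u)=w_j\gamma_j(u)$ for $u\in[0,1)$, and
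\begin{equation}\label{eq:F}
F_x(t)=\sum_{m\in\Z}x_m\varphi_w(t-m),\qquad v_n(x)^2=\sum_{j\in\Z}w_j^2x_{n-j}^2 .
\end{equation}
Let $\cX_w$ be the space of sequences with $v_n(x)<\infty$ for all $n$. It carries every stationary sequence of finite variance. For $x\in\cX_w$, the series for $F_x(t)$, summed symmetrically about $\lfloor t\rfloor$, converges for almost every $t$. We set $F_x(t)=0$ elsewhere. For $t$ uniform on $I_n$, the value $F_x(t)$ is centered Gaussian with variance $v_n(x)^2$.

From now on, the output of the Gaussian encoder is $F_\rx|_\rS$. It is again a time-invariant prefilter followed by Poisson sampling.

\begin{thm}[Achievability for Gaussian encoders]\label{thm:gach}
For every window $w$, there exists a decoder $g_w$ such that $\PP[g_w(F_\rx|_\rS)\ne\rx]=0$ for every stationary sequence $\rx$ of finite variance and every $R>K(\rx)$.
\end{thm}
\begin{proof}See Section~\ref{sec:pfach}.\end{proof}

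\begin{thm}[Strong converse]\label{thm:conv}
For every stationary ergodic sequence $\rx$ of finite variance, there exists a window $w^*$ with the following property. If $w$ is a window with $\inf_jw_j/w_j^*>0$ and $R<d(\rx)$, then
\begin{equation}\label{eq:conv}
\PP\big[g(F_\rx|_\rS)\neq\rx\big]=1\quad\text{for every decoder }g .
\end{equation}
If $\rx$ is i.i.d., then \eqref{eq:conv} holds for $R<d(\rx)$ and every window for which $\log(1/w_j)$ grows at most polynomially in $|j|$.
\end{thm}
\begin{proof}See Section~\ref{sec:pfconv}.\end{proof}

The decoder in \eqref{eq:conv} may depend on the distribution of $\rx$. Combining the two theorems gives an exact coding theorem for memoryless sources.

\begin{cor}
Let $w_j$ be proportional to $2^{-|j|}$. For every i.i.d.\ source of finite variance, the minimal error probability of the Gaussian encoder is zero when $R$ exceeds
\[
\liminf_{k\to\infty}\frac{H(\lfloor2^k\rx_0\rfloor)}{k\log2},
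\]
and one when $R$ is smaller than this number. Above the threshold, the same decoder works for all such sources.
\end{cor}

\section{Proof of Theorems~\ref{thm:ach} and~\ref{thm:gach} (Achievability)}\label{sec:pfach}

We first quantify the information needed to locate the sampling times.

\begin{lem}\label{lem:dv}
Let $\rx$ be independent of $\rS$, and let $\hat\rx$ be conditionally independent of $(\rx,\rS)$ given $\rx'$. Let $\rZ\subseteq[0,T)$ be a set whose indicator is a measurable function of $(\rx,\hat\rx,t)$. If $|\rZ|\le\kappa T$ with $0<\kappa<1$, then
\[
I(\rx';\hat\rx)\ge\log(1/\kappa)\,\E\#(\rS\cap\rZ)-RT .
\]
\end{lem}
\begin{proof}
Put $f=\log(1/\kappa)\#(\rS\cap\rZ)$. Under the product of the distributions of $\rS$ and $(\rx,\hat\rx)$, the expectation of $e^f$ is
\[
\E\exp\big(R|\rZ|(\kappa^{-1}-1)\big)\le e^{RT}.
\]
The Donsker--Varadhan inequality gives $I(\rS;\rx,\hat\rx)\ge\E f-RT$. Independence and data processing give
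\[
I(\rS;\rx,\hat\rx)=I(\rS;\hat\rx\mid\rx)\le I(\rS,\rx;\hat\rx)\le I(\rx';\hat\rx).\qedhere
\]
\end{proof}

We will also use the following estimate. Suppose that a random collection of the intervals $I_0,\dots,I_{T-1}$, possibly dependent on $\rS$, has expected size at most $\theta T$. Since $\E\#(\rS\cap I_n)^2=R+R^2$, the Cauchy--Schwarz inequality bounds the expected number of sampling times in these intervals by
\begin{equation}\label{eq:cs}
T\sqrt{\theta(R+R^2)}.
\end{equation}

\subsection{Proof of Proposition~\ref{prp:ns}}\label{sec:pfns}

Fix $0<\eps<\min\{1,R/2\}$ and let $\ru=\rx-\rx'$.

\emph{Choice of constants.} The function $\ru$ is analytic, is not identically zero, and vanishes on $\rS$. Each $t\in\rS$ is therefore a zero of finite order $o(t)\ge1$. By monotone convergence, there are $k\in\mathbb N$ and $c>0$ such that the expected number of $t\in\rS\cap I_0$ satisfying
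\begin{equation}\label{eq:good}
o(t)\le k,\qquad|\ru^{(o(t))}(t)|\ge c
\end{equation}
exceeds $R-\eps$. By Appendix~\ref{app:tools}, Item~\ref{t:gn}, there are $J\ge k+1$ and $C_1$ such that
\begin{equation}\label{eq:gn}
\|f\|_{C^k(I_n)}\le C_1\|f\|_{L^2(I_n)}^{1-\eps}\|f\|_{C^J(I_n)}^{\eps}.
\end{equation}
Call $t\in\rS\cap I_n$ \emph{good} if \eqref{eq:good} holds and $\|\ru\|_{C^J(I_n)}\le L$. Choose $L$ so large that the expected number of good points in $I_0$ still exceeds $R-\eps$. By stationarity, the same holds in every $I_n$. None of these constants depends on $D$ or $T$.

\emph{Approximation of $\ru$.} Let $\hat\rx$ satisfy $\E\|\rx'-\hat\rx\|_{L^2[0,T]}^2\le TD$. We generate $\hat\rx$ from $\rx'$, conditionally independently of $(\rx,\rS)$. Put $\delta=D^{(1-\eps)/2}$, and call $I_n$ \emph{accurate} if $\|\rx'-\hat\rx\|_{L^2(I_n)}\le\delta$. The expected number of inaccurate intervals in $[0,T)$ is at most $D^\eps T$. By \eqref{eq:cs}, for sufficiently small $D$ the accurate intervals contain at least $(R-2\eps)T$ good points in expectation.

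Fix a sequence in the ball $\{f:\|f\|_{C^J(I_n)}\le L\}$ that is dense in this ball for the $L^2$ norm. Let $\mathsf v_n$ be its first member satisfying
\[
\|\rx-\hat\rx-\mathsf v_n\|_{L^2(I_n)}\le2\delta,
\]
and let $\mathsf v_n=0$ if there is none. Thus $\mathsf v_n$ is a measurable function of $(\rx,\hat\rx)$. If $I_n$ is accurate and contains a good point, such a member exists and $\|\ru-\mathsf v_n\|_{L^2(I_n)}\le3\delta$. In that case, \eqref{eq:gn} gives
\begin{equation}\label{eq:eta}
\|\ru-\mathsf v_n\|_{C^k(I_n)}\le\eta:=C_1(3\delta)^{1-\eps}(2L)^\eps .
\end{equation}
We take $D$ small enough that $\eta\le c/2$.

\emph{Locating the sampling times.} Define
\[
\rZ=\bigcup_{n=0}^{T-1}\bigcup_{i=0}^{k-1}\Big\{t\in I_n:|\mathsf v_n^{(i)}(t)|\le\eta,\ |\mathsf v_n^{(i+1)}(t)|\ge c/2\Big\}.
\]
Every good point $t$ in an accurate interval belongs to $\rZ$. This follows from \eqref{eq:good} and \eqref{eq:eta} with $i=o(t)-1$. Hence $\E\#(\rS\cap\rZ)\ge(R-2\eps)T$.

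To bound $|\rZ|$, fix $n$ and $i$, and divide $I_n$ into $\lceil4L/c\rceil$ equal intervals. Suppose that one of them contains a point where $|\mathsf v_n^{(i+1)}|\ge c/2$. Since $|\mathsf v_n^{(i+2)}|\le L$, we have $|\mathsf v_n^{(i+1)}|\ge c/4$ throughout that interval. The part of it where $|\mathsf v_n^{(i)}|\le\eta$ then has length at most $8\eta/c$. Therefore $|\rZ|\le\kappa T$ with
\[
\kappa=\frac{8k\eta}{c}\Big\lceil\frac{4L}c\Big\rceil=C_2D^{(1-\eps)^2/2}.
\]
Lemma~\ref{lem:dv} now yields, for all sufficiently small $D$,
\[
r_{\rx'}(D)\ge(R-2\eps)\log(1/\kappa)-R .
\]
Thus $d(\rx')\ge(R-2\eps)(1-\eps)^2$. Letting $\eps\to0$ proves the proposition.\qed

\subsection{The Null-Space Property for Gaussian Encoders}

\begin{prp}\label{prp:gns}
Let $\rx$ and $\rx'$ be sequences of finite variance, each of which is independent of $\rS$, such that $(\rx,\rx',\rS)$ is jointly stationary. Suppose that, almost surely, $\rx\ne\rx'$ and $F_\rx=F_{\rx'}$ on $\rS$. Then $d(\rx')\ge R$.
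\end{prp}
\begin{proof}
Fix $\eps$ as above. All $w_j$ are positive, so $v_0(\rx-\rx')>0$ almost surely. Choose $c>0$ such that
\[
\E\big[\#(\rS\cap I_0)\,\one\{v_0(\rx-\rx')\ge2c\}\big]\ge R-\eps .
\]
Generate from $\rx'$ a reconstruction $\hat\rx$ on $\{0,\dots,T-1\}$ with distortion at most $TD$, conditionally independently of $(\rx,\rS)$. Extend it by zero and put $\mathsf e=\rx'-\hat\rx$. Then $\mathsf e$ is independent of $\rS$, and for large $T$,
\begin{equation}\label{eq:ve}
\sum_{n=0}^{T-1}\E v_n(\mathsf e)^2\le TD+o(T)\le2TD .
\end{equation}
With $\delta=D^{(1-\eps)/2}$, let
\[
\rZ=\{t\in[0,T):|F_{\rx-\hat\rx}(t)|\le\delta,\ v_{\lfloor t\rfloor}(\rx-\hat\rx)\ge c\}.
\]
The bound on a Gaussian density gives $|\rZ|\le\delta T/c$.

Almost surely, the series for $F_\rx$ and $F_{\rx'}$ converge on $\rS$. Hence $F_{\rx-\hat\rx}=F_{\mathsf e}$ on $\rS$. A point $t\in\rS\cap I_n$ with $0\le n<T$ and $v_n(\rx-\rx')\ge2c$ can therefore lie outside $\rZ$ only if $|F_{\mathsf e}(t)|>\delta$ or $v_n(\mathsf e)>c$. By independence and \eqref{eq:ve}, the expected number of points of the first kind is at most $2RTD^\eps$. By \eqref{eq:cs} and \eqref{eq:ve}, that of the second kind is at most $T\sqrt{2D(R+R^2)}/c$.

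For small $D$ we thus have $\E\#(\rS\cap\rZ)\ge(R-2\eps)T$. Lemma~\ref{lem:dv} gives $d(\rx')\ge(R-2\eps)(1-\eps)$, and we let $\eps\to0$.
\end{proof}

\subsection{Existence of the Decoder}

We treat both theorems together. For Theorem~\ref{thm:ach}, let $\cX=\cA$ and $F_x=x$. For Theorem~\ref{thm:gach}, let $\cX=\cX_w$, with $F_x$ as in \eqref{eq:F}.

Suppose first that $\rx$ is ergodic and $d(\rx)<R$. Given $F_\rx|_\rS$, draw $\rx'$ from the conditional distribution of $\rx$, conditionally independently of $\rx$. Sampling commutes with translations, so $(\rx,\rx',\rS)$ is stationary. Moreover, $(\rx',\rS)$ has the same distribution as $(\rx,\rS)$, and $F_\rx=F_{\rx'}$ on $\rS$ almost surely.

Assume that the invariant event $\{\rx\ne\rx'\}$ has positive probability, and condition on it. The Poisson process is mixing, so the distribution of $(\rx,\rS)$ is ergodic. An invariant probability measure that is absolutely continuous with respect to an ergodic one is equal to it. The conditioning therefore changes neither the distribution of $(\rx,\rS)$ nor that of $(\rx',\rS)$. Proposition~\ref{prp:ns} or~\ref{prp:gns} now gives $d(\rx)\ge R$, a contradiction.

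Thus $\rx=\rx'$ almost surely. The conditional distribution of $\rx$ is then almost surely a point mass, so $\rx$ is almost surely a Borel function of its samples. The next lemma removes the dependence of this function on the distribution.

\begin{lem}\label{lem:univ}
In each of the two settings, there exists a decoder $g$ with the following property. For every rate and every ergodic source that is almost surely a Borel function of $F_\rx|_\rS$, we have $g(F_\rx|_\rS)=\rx$ almost surely.
\end{lem}
\begin{proof}See Appendix~\ref{app:univ}.\end{proof}

If $\rx$ is stationary and $K(\rx)<R$, this decoder has error probability zero on almost every ergodic component. Integration over the components proves both theorems.\qed

\section{Proof of Theorem~\ref{thm:conv} (Strong Converse)}\label{sec:pfconv}

Write $d=d(\rx)$. We will show that, at rates below $d$, the differential entropy of the noisy measurements per unit time stays bounded below as the noise vanishes. Exact recovery at a smaller rate would force it to tend to $-\infty$.

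\subsection{Choice of the Window}

For $k\ge0$, let $\mathsf q^k_n=\lfloor2^k\rx_n\rfloor$, and let $H_k$ be the entropy rate of $\mathsf q^k$. It is finite because $\rx_0$ has finite variance. Quantization gives $r_\rx(4^{-k})\le H_k$, and hence
\begin{equation}\label{eq:Hk}
\liminf_{k\to\infty}\frac{H_k}{k\log2}\ge d .
\end{equation}
For $k\ge1$, let $\mathcal F_{k,n}$ be generated by the whole sequence $\mathsf q^{k-1}$ and by $(\mathsf q^k_m)_{m<n}$. Let $\imath_{k,n}(\rx)$ be minus the logarithm of the conditional probability, given $\mathcal F_{k,n}$, of the realized value of $\mathsf q^k_n$. This sequence is stationary and ergodic in $n$. By Appendix~\ref{app:tools}, Item~\ref{t:pinsker}, its mean is
\[
a_k=H_k-H_{k-1}\in[0,\log2].
\]

We choose nondecreasing powers of two $N_k\ge\log^2(k+2)$, and nonnegative numbers $\eps_k\to0$, such that
\begin{equation}\label{eq:B}
B:=\sum_{k\ge1}\E\Big(a_k-\eps_k-\frac1{N_k}\sum_{n=0}^{N_k-1}\imath_{k,n}(\rx)\Big)_+<\infty .
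\end{equation}
The $L^1$ ergodic theorem allows this with $\eps_k=0$. We will prove \eqref{eq:conv} for every window satisfying
\begin{equation}\label{eq:win}
\log(1/\eta_k)=o(k),\qquad\text{where}\quad\eta_k=\sqrt{N_k}\min_{|j|<N_k}w_j .
\end{equation}
Let $(w_j^*)^2$ be proportional to $\sum_{k\ge1}k^{-2}N_k^{-1}\one\{|j|<N_k\}$. If $\inf_jw_j/w_j^*>0$, then $\eta_k\ge c/k$ for some $c>0$, and \eqref{eq:win} holds.

For an i.i.d.\ source, the $\imath_{k,n}(\rx)$ are i.i.d.\ in $n$. Given $\mathsf q_n^{k-1}$, the variable $\mathsf q_n^k$ has two possible values. Since $p\log^2p\le1$ on $(0,1]$, we get $\E\imath_{k,n}^2\le2$. As $\imath_{k,n}\ge0$, it follows that $\E e^{-s\imath_{k,n}}\le e^{-sa_k+s^2}$ for $s\ge0$. The $k$-th term of \eqref{eq:B} is therefore at most $e^{-N_k\eps_k^2/4}$. We can take $N_k$ to be the least power of two not below $\log^2(k+2)$, and $\eps_k^2=8/\log(k+2)$. Then \eqref{eq:win} holds whenever $\log(1/w_j)$ grows at most polynomially.

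\subsection{A Lower Bound on the Entropy of the Measurements}

Let $\bar k\ge1$, let $\sigma=2^{-\bar k}$, and let $M$ be a positive multiple of $N_{\bar k}$. Write $x^M$ for the sequence that equals $x$ on $\{0,\dots,M-1\}$ and vanishes elsewhere. For a Poisson process $\rS'$ of rate $R'$, independent of $\rx$, consider
\begin{equation}\label{eq:noisy}
\tilde\ry_t=F_{\rx^M}(t)+\sigma\xi_t,\qquad t\in\rS'\cap[0,M),
\end{equation}
where the $\xi_t$ are independent standard Gaussian noise variables.

\begin{prp}\label{prp:ent}
Suppose that \eqref{eq:win} holds and $R'<d$. There is a constant $C_0$, independent of $\bar k$ and $M$, such that $h(\tilde\ry\mid\rS')\ge-C_0M$.
\end{prp}
\begin{proof}
Choose $\eps>0$ such that
\begin{equation}\label{eq:eps}
(1+\eps)(R'+\eps)\le d-2\eps .
\end{equation}
Constants denoted by $C$ will not depend on $\bar k$ or $M$. For $1\le k\le\bar k$, divide $\{0,\dots,M-1\}$ into consecutive blocks of length $N_k$, called \emph{$k$-blocks}. These partitions are nested. Put $\mathsf c_n=\#(\rS'\cap I_n)$ and $\mathsf c=\sum_{n=0}^{M-1}\mathsf c_n$, and define
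\begin{align*}
\Delta(x)&=\sum_{k=1}^{\bar k}\ \sum_{k\text{-blocks }Q}\Big(\sum_{n\in Q}\big(a_k-\eps_k-\imath_{k,n}(x)\big)\Big)_+,\\
\Gamma&=\sum_{k=1}^{\bar k}\ \sum_{k\text{-blocks }Q}\Big(\sum_{n\in Q}(\mathsf c_n-R'-\eps)\Big)_+ .
\end{align*}
By \eqref{eq:B}, $\E\Delta(\rx)\le BM$. The Chernoff bound for Poisson variables shows that each $k$-block contributes at most $Ce^{-N_k/C}$ to $\E\Gamma$. Since $N_k\ge\log^2(k+2)$, we obtain $\E\Gamma\le CM$.

\emph{Resolution profiles.} Fix two sequences $x$ and $x'$, and let $u=x-x'$. Call a $k$-block $Q$ \emph{close} if $\sum_{n\in Q}u_n^2\le4^{-k}N_k$. Let $\ell_n=\ell_n(x,x')$ be the largest $k\le\bar k$ for which the $k$-block containing $n$ is close, with $\ell_n=0$ if there is none. Write $|\ell|=\sum_{n=0}^{M-1}\ell_n$.

Because the partitions are nested, for $k\ge1$ the set $\{n:\ell_n\ge k\}$ is a union of $k$-blocks, and $\{n:\ell_n=k\}$ is a union of close $k$-blocks. Consequently,
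\begin{equation}\label{eq:prof}
\sum_n\mathsf c_n\ell_n\le(R'+\eps)|\ell|+\Gamma,\qquad\sum_{n:\,\ell_n\ge1}4^{\ell_n}u_n^2\le M .
\end{equation}
If $\ell_n=k<\bar k$, the $(k+1)$-block containing $n$ is not close, so $v_n(u^M)\ge\eta_{k+1}2^{-k-1}$. If $\ell_n=\bar k$, then $\sigma=2^{-\ell_n}$. In both cases, \eqref{eq:win} gives
\[
\big(v_n(u^M)^2+2\sigma^2\big)^{-1/2}\le C2^{(1+\eps)\ell_n}.
\]
Together with \eqref{eq:eps} and \eqref{eq:prof}, this implies
\begin{equation}\label{eq:kernel}
\prod_{n=0}^{M-1}\big(v_n(u^M)^2+2\sigma^2\big)^{-\mathsf c_n/2}\le e^{C(\mathsf c+\Gamma)}\,2^{(d-2\eps)|\ell|}.
\end{equation}

\emph{The probability of a profile.} Let $\rx'$ be an independent copy of $\rx$. We claim that, for every fixed $x$ and every profile $\ell$,
\begin{equation}\label{eq:frost}
\E\big[e^{-\Delta(\rx')}\one\{\ell(x,\rx')=\ell\}\big]\le e^{CM}\,2^{-(d-\eps)|\ell|}.
\end{equation}
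We may assume that $\ell$ occurs for some $x'$. On the event in \eqref{eq:frost}, consider the integers $z_n=\lfloor2^{\ell_n}\rx'_n\rfloor$ for those $n$ with $\ell_n\ge1$. The second inequality in \eqref{eq:prof} and the Cauchy--Schwarz inequality give
\[
\sum_{n:\,\ell_n\ge1}\big|z_n-\lfloor2^{\ell_n}x_n\rfloor\big|\le2M .
\]
The vector $z$ therefore has at most $e^{2M}\big(\sum_{j\in\Z}e^{-|j|}\big)^M\le e^{3M}$ possible values.

Fix one of them. It prescribes a value $z_{k,n}$ of $\lfloor2^k\rx'_n\rfloor$ for every pair in $P=\{(k,n):1\le k\le\ell_n\}$. We have
\begin{equation}\label{eq:mart}
\E\prod_{(k,n)\in P}\one\{\lfloor2^k\rx_n'\rfloor=z_{k,n}\}\,e^{\imath_{k,n}(\rx')}\le1 .
\end{equation}
Indeed, order $P$ lexicographically, and form the $\sigma$-algebras $\mathcal F_{k,n}$ from $\rx'$. All factors preceding $(k,n)$ are $\mathcal F_{k,n}$-measurable. The factor at $(k,n)$ has conditional expectation at most one given $\mathcal F_{k,n}$. Successive conditioning proves \eqref{eq:mart}.

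Since $\{n:\ell_n\ge k\}$ is a union of $k$-blocks, the definition of $\Delta$ gives
\[
\Delta(\rx')+\sum_{(k,n)\in P}\imath_{k,n}(\rx')\ \ge\ \sum_{n=0}^{M-1}\sum_{k=1}^{\ell_n}(a_k-\eps_k)\ \ge\ (d-\eps)|\ell|\log2-CM .
\]
The last inequality uses \eqref{eq:Hk} and $\eps_k\to0$. Combining this with \eqref{eq:mart} and summing over $z$ proves \eqref{eq:frost}.

\emph{The entropy bound.} Let $\psi_\sigma$ be the centered Gaussian density of variance $\sigma^2$, and define
\begin{align*}
p(y\mid\rS')&=\E_{\rx'}\prod_t\psi_\sigma\big(y_t-F_{(\rx')^M}(t)\big),\\
p_\Delta(y\mid\rS')&=\E_{\rx'}\Big[e^{-\Delta(\rx')}\prod_t\psi_\sigma\big(y_t-F_{(\rx')^M}(t)\big)\Big],
\end{align*}
where $t$ runs through $\rS'\cap[0,M)$. The first function is the conditional density of $\tilde\ry$. By Bayes' formula, $p_\Delta/p$ evaluated at $\tilde\ry$ equals $\E[e^{-\Delta(\rx)}\mid\tilde\ry,\rS']$. Jensen's inequality therefore gives
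\begin{equation}\label{eq:jensen}
-h(\tilde\ry\mid\rS')\le\E\log p_\Delta(\tilde\ry\mid\rS')+BM .
\end{equation}

Condition on $\rx=x$, $\rx'=x'$, and the counts $(\mathsf c_n)$. The sampling times can be taken independent and uniform in their respective intervals. The differences $\tilde\ry_t-F_{(x')^M}(t)$ are then independent centered Gaussians, of variance $v_n(u^M)^2+\sigma^2$ for $t\in I_n$. The expectation of $\psi_\sigma$ at such a difference is
\[
\big(2\pi(v_n(u^M)^2+2\sigma^2)\big)^{-1/2}.
\]
By \eqref{eq:kernel} and \eqref{eq:frost},
\[
\E\big[p_\Delta(\tilde\ry\mid\rS')\,\big|\,\rx,(\mathsf c_n)\big]\le e^{C(M+\mathsf c+\Gamma)}\sum_\ell2^{-\eps|\ell|}\le e^{C(M+\mathsf c+\Gamma)}(1-2^{-\eps})^{-M}.
\]
Apply Jensen's inequality to this conditional expectation in \eqref{eq:jensen}. Since $\E\mathsf c=R'M$ and $\E\Gamma\le CM$, the proposition follows.
\end{proof}

\subsection{Zero-Error Recovery Is Impossible Below $d$}\label{sec:weak}

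Suppose that $\rx$ is almost surely a Borel function of $F_\rx|_\rS$ at a rate $R<d$. Choose $R'\in(R,d)$ and write $\rS'=\rS\cup\rS''$, where $\rS''$ is an independent Poisson process of rate $R'-R$. Fix $\beta\in(0,1)$.

By martingale convergence, $\rx_0$ can be approximated in $L^2$ by a function of the samples in a bounded interval $[-L,L)$. These samples take values in a countable disjoint union of Euclidean spaces, on which bounded continuous functions are dense in $L^2$. There is thus a bounded continuous function $\chi$ of these samples with $\E(\rx_0-\chi)^2\le\beta$.

For $n$ far from the ends of $[0,M)$, let $\hat\rx_n$ be obtained by applying the translate of $\chi$ to the values $\tilde\ry_t$, $t\in\rS\cap[n-L,n+L)$. Set $\hat\rx_n=0$ for all other $n$. The expected sum of squared differences between these values and the true samples tends to zero as $\sigma\to0$ and $\min\{n,M-n\}\to\infty$. The true samples, translated by $n$, have a fixed distribution. Boundedness and continuity of $\chi$ therefore allow us to choose $\bar k$ and $M$ such that
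\[
\sigma^2\le\beta,\qquad\sum_{n=0}^{M-1}\E(\rx_n-\hat\rx_n)^2\le3\beta M .
\]
The process $\rS''$ is independent of $(\rx,\hat\rx)$, and $\sum_jw_j^2=1$. Hence
\[
\E\sum_{t\in\rS''\cap[0,M)}\big(\tilde\ry_t-F_{\hat\rx}(t)\big)^2\le4(R'-R)\beta M .
\]
Also, $\E\sum_{t\in\rS\cap[0,M)}\tilde\ry_t^2\le R(\E\rx_0^2+1)M$.

We now bound the entropy by a cross entropy. Use the density under which the coordinates indexed by $\rS$ are independent standard Gaussians and, given these, the coordinates indexed by $\rS''$ are independent Gaussians with means $F_{\hat\rx}(t)$ and variance $\beta$. This gives
\[
h(\tilde\ry\mid\rS')=h(\tilde\ry\mid\rS,\rS'')\le M\Big(C+\frac{R'-R}2\log\beta\Big),
\]
with $C$ independent of $\beta$. For sufficiently small $\beta$, this contradicts Proposition~\ref{prp:ent}.

\subsection{From Positive Success Probability to Zero Error}

Suppose that $\check\rx=g(F_\rx|_\rS)$ equals $\rx$ with positive probability at a rate $R<d$. We may assume that $g$ takes values in $\cX_w$. Add an independent Poisson process $\rS''$ so that the total rate is some $R_1\in(R,d)$.

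If $\rx\ne\check\rx$, then $v_n(\rx-\check\rx)>0$ for all $n$, and $F_\rx\ne F_{\check\rx}$ almost everywhere. Up to a null set, $\{\rx=\check\rx\}$ is therefore the observable event that $F_\rx$ and $F_{\check\rx}$ agree on $\rS''$. The division of the sampling times into $\rS$ and $\rS''$ is an independent thinning, which does not affect the conditional distribution of $\rx$.

It follows that the conditional distribution of $\rx$ given its samples at rate $R_1$ is a point mass with positive probability. This event is shift invariant up to a null set, so by ergodicity it has probability one. That contradicts Section~\ref{sec:weak} and proves \eqref{eq:conv}.\qed

\appendices

\section{Proof of Lemma~\ref{lem:univ}}\label{app:univ}

The decoder first identifies the distribution from the samples. This uses the alias-free property of Poisson sampling, which for spectra goes back to \cite{ss}.

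In both settings, $\cX$ is a standard Borel space, and $x$ is determined by the almost-everywhere class of $F_x$. For $\cX_w$, this follows from
\[
\int_0^1F_x(n+u)\gamma_0(u)\,du=w_0x_n .
\]
Let $\Omega$ be the standard Borel space of sample configurations. For a probability measure $\nu$ on $\cX$, let $Q_{\nu,R}$ be the distribution of $F_\rx|_\rS$ when $\rx$ has distribution $\nu$.

The Borel mapping $(\nu,R)\mapsto Q_{\nu,R}$ is injective. Indeed, $Q_{\nu,R}$ determines $R$. For bounded intervals $J_1,\dots,J_r$ with rational endpoints, the moment formula for Poisson processes gives
\[
\E\sum_{\substack{t_1,\dots,t_r\in\rS\\\text{distinct}}}\ \prod_{i=1}^r\one_{J_i}(t_i)\arctan F_\rx(t_i)=R^r\,\E\prod_{i=1}^r\int_{J_i}\arctan F_\rx(t)\,dt .
\]
Thus $Q_{\nu,R}$ determines the joint moments, and hence the joint distribution, of the bounded variables $\int_J\arctan F_\rx$. This countable family of Borel functions separates the points of $\cX$, so its joint distribution determines $\nu$.

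By Appendix~\ref{app:tools}, Items~\ref{t:ls} and~\ref{t:erg}, there is now a Borel mapping $\omega\mapsto(\nu(\omega),R(\omega))$ that equals $(\nu,R)$ for $Q_{\nu,R}$-almost every $\omega$, whenever $\nu$ is ergodic. Here we use that $Q_{\nu,R}$ is then ergodic.

Fix a Borel injection $b\colon\cX\to[0,1]$ and increasing finite algebras $\mathcal G_n$ that generate the Borel sets of $\Omega$. The function
\[
m_n(\nu,R,\omega)=\E_{\nu,R}[b(\rx)\mid\mathcal G_n](\omega),
\]
set to zero on atoms of probability zero, is jointly Borel. Define
\[
g(\omega)=b^{-1}\Big(\lim_{n\to\infty}m_n\big(\nu(\omega),R(\omega),\omega\big)\Big)
\]
when the limit exists and lies in $b(\cX)$. Otherwise, let $g(\omega)=0$. If $\rx$ is ergodic and is almost surely a function of its samples, martingale convergence gives $g(F_\rx|_\rS)=\rx$ almost surely.\qed

\section{Proof of Proposition~\ref{prp:count}}\label{app:count}

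We use a trace argument of the kind introduced in \cite{landau,rs}. Condition on the encoder and, in the second case, on $\mathsf b$. Each measurement is then the inner product of $\mathsf z$ with a vector in $\ell^2(\Z)$. Let $\Pi_J$ be the orthogonal projection onto the closed span of the vectors indexed by $t\in J$, and let $e_n$ be the unit vectors. By stationarity, for positive integers $L$ and $M$,
\[
M\E\|\Pi_{[-L,L)}e_0\|^2=\sum_{n=0}^{M-1}\E\|\Pi_{[n-L,n+L)}e_n\|^2\le\E\operatorname{tr}\Pi_{[-L,M+L)}\le R(M+2L).
\]
Letting $M\to\infty$ and then $L\to\infty$ gives $\E\|\Pi_\R e_0\|^2\le R$. The minimum mean squared error in estimating $\mathsf z_0$ from the measurements is therefore at least $1-R$.

If $\rx$ can be recovered, this error is at most $1-p$. In the first case, $p$ is the normalized measure of $\{\hat f\ne0\}$, which equals $d(\rx)$ by \cite{gk}. In the second case, $p=\E\mathsf b_0$, and quantization of the nonzero entries shows that $d(\rx)\le p$. In both cases, $R\ge p\ge d(\rx)$.\qed

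\section{Tools from Analysis and Ergodic Theory}\label{app:tools}

\begin{enumerate}[label=\roman*)]
\item\label{t:gn} \emph{Interpolation} \cite[Chapters 4 and 5]{af}. For $k\in\mathbb N$, $\eps\in(0,1)$, and an integer $J\ge(k+1)/\eps$, there is a constant $C$ such that $\|f\|_{C^k}\le C\|f\|_{L^2}^{1-\eps}\|f\|_{C^J}^\eps$ for all $f\in C^J[0,1]$. This follows from the embedding $H^{k+1}\subset C^k$ and interpolation between $L^2$ and $H^J$.
\item\label{t:ls} \emph{Lusin--Souslin theorem} \cite[Corollary 15.2]{kechris}. An injective Borel mapping between standard Borel spaces has a Borel image and a Borel inverse on that image.
\item\label{t:erg} \emph{Uniform ergodic decomposition} \cite{varadarajan}. Consider a Borel action of $\R$ or $\Z$ on a standard Borel space that admits an invariant probability measure. There is a Borel mapping $e$ into the probability measures such that, for every ergodic invariant $Q$, we have $e(\omega)=Q$ for $Q$-almost every $\omega$.
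\item\label{t:pinsker} \emph{Pinsker's formula} \cite[Chapter 14]{glasner}. Let $(\mathsf a_n,\mathsf b_n)_{n\in\Z}$ be stationary and countably valued, with $H(\mathsf a_0,\mathsf b_0)<\infty$. Its entropy rate minus that of $\mathsf b$ equals $H\big(\mathsf a_0\mid(\mathsf a_n)_{n<0},(\mathsf b_n)_{n\in\Z}\big)$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{landau} H. J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' \emph{Acta Math.}, vol.~117, pp.~37--52, 1967.
\bibitem{ou} A. Olevskii and A. Ulanovskii, ``Universal sampling and interpolation of band-limited signals,'' \emph{Geom. Funct. Anal.}, vol.~18, pp.~1029--1052, 2008.
\bibitem{mm} B. Matei and Y. Meyer, ``Simple quasicrystals are sets of stable sampling,'' \emph{Complex Var. Elliptic Equ.}, vol.~55, pp.~947--964, 2010.
\bibitem{fb} P. Feng and Y. Bresler, ``Spectrum-blind minimum-rate sampling and reconstruction of multiband signals,'' in \emph{Proc. IEEE ICASSP}, 1996.
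\bibitem{me} M. Mishali and Y. C. Eldar, ``Blind multiband signal reconstruction: Compressed sensing for analog signals,'' \emph{IEEE Trans. Signal Process.}, vol.~57, pp.~993--1009, 2009.
\bibitem{ss} H. S. Shapiro and R. A. Silverman, ``Alias-free sampling of random noise,'' \emph{J. Soc. Indust. Appl. Math.}, vol.~8, pp.~225--248, 1960.
\bibitem{beutler} F. J. Beutler, ``Error-free recovery of signals from irregularly spaced samples,'' \emph{SIAM Rev.}, vol.~8, pp.~328--335, 1966.
\bibitem{vmb} M. Vetterli, P. Marziliano, and T. Blu, ``Sampling signals with finite rate of innovation,'' \emph{IEEE Trans. Signal Process.}, vol.~50, pp.~1417--1428, 2002.
\bibitem{dvb} P. L. Dragotti, M. Vetterli, and T. Blu, ``Sampling moments and reconstructing signals of finite rate of innovation: Shannon meets Strang--Fix,'' \emph{IEEE Trans. Signal Process.}, vol.~55, pp.~1741--1757, 2007.
\bibitem{wv} Y. Wu and S. Verd\'u, ``R\'enyi information dimension: Fundamental limits of almost lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, pp.~3721--3748, 2010.
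\bibitem{rjep} F. E. Rezagah, S. Jalali, E. Erkip, and H. V. Poor, ``Compression-based compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~6735--6752, 2017.
\bibitem{jp} S. Jalali and H. V. Poor, ``Universal compressed sensing for almost lossless recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~2933--2953, 2017.
\bibitem{gs} Y. Gutman and A. \'Spiewak, ``Optimal compressed sensing for mixing stochastic processes,'' arXiv:2507.23175, 2025.
\bibitem{gk} B. C. Geiger and T. Koch, ``On the information dimension of stochastic processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, pp.~6496--6518, 2019.
\bibitem{abdkr} G. Alberti, H. B\"olcskei, C. De Lellis, G. Koliander, and E. Riegler, ``Lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, pp.~7480--7513, 2019.
\bibitem{bgs} K. Bara\'nski, Y. Gutman, and A. \'Spiewak, ``A probabilistic Takens theorem,'' \emph{Nonlinearity}, vol.~33, pp.~4940--4966, 2020.
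\bibitem{tasso} E. Tasso, ``Besicovitch--Federer projection theorem for measures,'' arXiv:2511.12636, 2025.
\bibitem{fr} P. K. Friz and J. C. Robinson, ``Parametrising the attractor of the two-dimensional Navier--Stokes equations with a finite number of nodal values,'' \emph{Physica D}, vol.~148, pp.~201--220, 2001.
\bibitem{krieger} W. Krieger, ``On entropy and generators of measure-preserving transformations,'' \emph{Trans. Amer. Math. Soc.}, vol.~149, pp.~453--464, 1970.
\bibitem{srab} D. Stotz, E. Riegler, E. Agustsson, and H. B\"olcskei, ``Almost lossless analog signal separation and probabilistic uncertainty relations,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, pp.~5445--5460, 2017.
\bibitem{kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, pp.~153--155, 1968.
\bibitem{belyaev} Yu. K. Belyaev, ``Analytic random processes,'' \emph{Theory Probab. Appl.}, vol.~4, pp.~402--409, 1959.
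\bibitem{kd} T. Kawabata and A. Dembo, ``The rate-distortion dimension of sets and measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, pp.~1564--1572, 1994.
\bibitem{rs} J. Ramanathan and T. Steger, ``Incompleteness of sparse coherent states,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~2, pp.~148--153, 1995.
\bibitem{af} R. A. Adams and J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed. Academic Press, 2003.
\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{varadarajan} V. S. Varadarajan, ``Groups of automorphisms of Borel spaces,'' \emph{Trans. Amer. Math. Soc.}, vol.~109, pp.~191--220, 1963.
\bibitem{glasner} E. Glasner, \emph{Ergodic Theory via Joinings}. American Mathematical Society, 2003.
\end{thebibliography}

\end{document}
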